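\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Que}[Lem]{Question}

\newcommand{\M}{\mathcal{M}_f(X)}
\newcommand{\Me}{\mathcal{M}_f^e(X)}
\newcommand{\Pp}{\mathcal{P}_\varphi}
\newcommand{\T}{\mathcal{T}_{\varphi,f}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Abundance of ergodic measures with prescribed integral and entropy via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong, Hou and Tian proved that, for a transitive topologically Anosov system and a continuous function $\varphi$, every interior value of $\mu\mapsto(\int\varphi\,d\mu,h_\mu(f))$ is attained by ergodic measures, and that these are residual among the invariant measures with that value. We give a short proof of all five assertions of their theorem from textbook ergodic theory. It uses neither multi-horseshoes nor conditional variational principles. The main observation is that a convex combination of two nearby ergodic measures can be split only into nearby measures. This is enough for Baire's theorem to produce ergodic measures with an exact integral. The argument also applies to asymptotically entropy expansive systems with the approximate product property.
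\end{abstract}

\section{Introduction}

Let $f$ be a continuous self-map of a compact metric space $(X,d)$; we call $(X,f)$ a dynamical system. We write $\M$ and $\Me$ for its invariant and ergodic probability measures, $\rho$ for a metric inducing the weak* topology, and $S_\mu$ for the support of $\mu$. For $\varphi\in C(X)$ put
\[
\Pp(\mu)=\int\varphi\,d\mu,\qquad \T(\mu)=(\Pp(\mu),h_\mu(f)),\qquad
H_\varphi(a)=\sup_{\mu\in\Pp^{-1}(a)}h_\mu(f),
\]
where $\Pp$ and $\T$ are regarded as maps on $\M$. The size of $\Me$ inside $\M$ has been studied from three sides.

\begin{itemize}
\item \textbf{Density.} Sigmund \cite{Si} showed that on a basic set of an Axiom A diffeomorphism the generic invariant measure is ergodic, fully supported and of zero entropy. When periodic measures are dense, Motonaga and Shinoda \cite{MS} showed that their convex combinations are dense in each interior level set of $\Pp$.

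\item \textbf{Entropy.} Under specification, ergodic measures approximate every invariant measure with almost no loss of entropy. This is due to Eizenberg, Kifer and Weiss \cite{EKW}, and Pfister and Sullivan \cite{PS} extended it to the approximate product property. Li and Oprocha \cite{LO} and Sun \cite{Su} gave conditions under which ergodic measures of entropy $h$ are residual among the measures of entropy at least $h$.

\item \textbf{Multifractal analysis.} When suitable equilibrium measures are unique, $H_\varphi(a)$ is attained by an ergodic measure at each interior level $a$; see Barreira and Saussol \cite{BS} and Jenkinson \cite{Je}. For H\"older $\varphi$, and under similar hypotheses, He and Wolf \cite{HW} obtained every entropy in $(0,H_\varphi(a)]$.
\end{itemize}

Dong, Hou and Tian \cite{DHT} brought the three together for arbitrary continuous $\varphi$. The purpose of this paper is to give a simple proof of their main theorem.

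\subsection{Ergodic measures with prescribed integral and entropy}

A system is \emph{topologically Anosov} if $X$ is infinite and $f$ is an expansive homeomorphism with the shadowing property.

\begin{maintheorem}[{\cite[Theorem A]{DHT}}]\label{A}
Let $(X,f)$ be transitive and topologically Anosov, let $\varphi\in C(X)$, and assume that $J=\Int\Pp(\M)$ is nonempty.
\begin{description}
\item[(I)] Given $a\in J$, $\mu\in\Pp^{-1}(a)$ and $\eta,\zeta>0$, some ergodic $\nu\in\Pp^{-1}(a)$ satisfies $\rho(\nu,\mu)<\zeta$ and $|h_\nu(f)-h_\mu(f)|<\eta$.
\item[(II)] Given in addition $0\le h\le h_\mu(f)$, some ergodic $\nu\in\Pp^{-1}(a)$ satisfies $\rho(\nu,\mu)<\zeta$ and $|h_\nu(f)-h|<\eta$.
\item[(III)] If $a\in J$ and $0\le h<H_\varphi(a)$, the ergodic measures $\mu$ with $\T(\mu)=(a,h)$ and $S_\mu=X$ are residual in $\T^{-1}(\{a\}\times[h,\infty))$.
\item[(IV)] $\Int\T(\M)=\Int\T(\Me)$.
\item[(V)] If $b_1\varphi+b_2$ has a unique equilibrium measure for all $b_1,b_2\in\R$, then $\T(\M)$ and $\T(\Me)$ have the same intersection with $J\times\R$.
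\end{description}
\end{maintheorem}

\begin{Rem}
The proof in \cite{DHT} builds a \emph{multi-horseshoe}: a subshift of finite type inside $X$ that contains several smaller ones, each with controlled entropy and invariant measures. It then applies a conditional variational principle on that subshift, which rests on uniqueness of equilibrium measures for H\"older potentials. Hou, Lin, Tian, Yuan and Zhao \cite{HLTYZ} recently used nested multi-horseshoes to realize $(a,h)$ by measures with uniquely ergodic support; see also \cite{HT1,HT2} for related results. The proof below uses no result from these papers and no thermodynamic formalism. It quotes only the textbook facts listed in Section~\ref{pre}.
\end{Rem}

\subsection{An abstract criterion}

It is easy to find ergodic measures $\nu_-,\nu_+$ close to a given $\mu\in\Pp^{-1}(a)$, with almost as much entropy, whose integrals lie on opposite sides of $a$. A convex combination $\nu$ of them has integral exactly $a$, but it is not ergodic. Multi-horseshoes serve to replace $\nu$ by an ergodic measure.

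Our point is that no replacement has to be constructed. Every decomposition of $\nu$ stays in the short segment $[\nu_-,\nu_+]$. So $\nu$ avoids any given one of the countably many closed sets that make up the non-ergodic measures, provided the segment is short enough. Baire's theorem then applies inside the level set.

To state the result, consider the following properties of a dynamical system.
\begin{description}
\item[(H1)] The function $\mu\mapsto h_\mu(f)$ is finite and upper semi-continuous on $\M$.
\item[(H2)] If an open subset of $\M$ contains a measure of entropy greater than $c$, it contains an ergodic one of entropy greater than $c$ (\emph{entropy density}).
\item[(H3)] The measures of zero entropy are dense in $\M$.
\item[(H4)] Some invariant measure has support $X$.
\end{description}

\begin{maintheorem}\label{B}
Let $(X,f)$ satisfy {\rm(H1)} and {\rm(H2)}. Let $\varphi\in C(X)$, $a\in\Int\Pp(\M)$, and let $c<H_\varphi(a)$ be a real number. Put $c^+=\max\{c,0\}$ and
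\[
K=\{\mu\in\M:\ \Pp(\mu)=a,\ h_\mu(f)\ge c\}.
\]
Then $K$ is nonempty and compact, and each of the following is a dense $G_\delta$ subset of $K$:
\begin{enumerate}
\item[(1)] $K\cap\Me$;
\item[(2)] $\{\mu\in K:h_\mu(f)=c^+\}$, if {\rm(H3)} holds;
\item[(3)] $\{\mu\in K:S_\mu=X\}$, if {\rm(H4)} holds.
\end{enumerate}
\end{maintheorem}

For transitive topologically Anosov systems, (H1)--(H4) are classical. We nevertheless prove (H2)--(H4), by one short construction, so that the proof of Theorem~\ref{A} is complete.

At the end of \cite{DHT} the authors ask how to dispense with multi-horseshoes, which they could not obtain from specification-like properties. Theorem~\ref{B} does this, and it gives the following extension. We refer to \cite{PS,Su} for the two hypotheses.

\begin{maincorollary}\label{C}
The conclusions of Theorem~\ref{A}, with the condition $S_\mu=X$ omitted from {\rm(III)}, hold for every asymptotically entropy expansive system with the approximate product property. The condition can be kept if {\rm(H4)} holds.
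\end{maincorollary}

\begin{Rem}
The step that we have not found in the literature is the proof of Theorem~\ref{B}(1). The other ideas are known. The closed sets used there come from the usual proof that extreme points form a $G_\delta$ set \cite[Chapter 1]{Ph}. Choosing measures on both sides of a level appears in \cite{DHT,MS}. Parts (2) and (3) follow the genericity arguments of \cite{Si,LO,Su,DHT}. Section~\ref{dense} adapts to pseudo-orbits the independent concatenation of blocks familiar from lattice systems \cite{Is}. The supporting line argument for (V) is standard; compare \cite{BS,Je}.
\end{Rem}

\textbf{Outline of the paper.} Section~\ref{pre} fixes notation. Section~\ref{dense} verifies (H1)--(H4) for transitive topologically Anosov systems. Section~\ref{abstract}, which is independent of it, proves Theorem~\ref{B}. Section~\ref{proofs} deduces Theorem~\ref{A} and Corollary~\ref{C}.

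\section{Preliminaries}\label{pre}

\subsection{The space of invariant measures}

The set $\M$ is compact and convex, and its extreme points are the ergodic measures \cite[Theorem 6.10]{Wa}. Our statements do not depend on the choice of $\rho$, so we take
\[
\rho(\mu,\nu)=\sup\Big\{\Big|\int g\,d\mu-\int g\,d\nu\Big|:\ g\colon X\to[0,1]\text{ is $1$-Lipschitz}\Big\}.
\]
Its balls are convex. We write $S_ng=\sum_{j=0}^{n-1}g\circ f^j$ and $d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy)$. An \emph{equilibrium measure} for $\psi\in C(X)$ is a maximizer of $h_\mu(f)+\int\psi\,d\mu$ on $\M$.

\subsection{Transitivity, expansiveness and shadowing}

The system is \emph{transitive} if for all nonempty open $U,V$ there is $n\ge1$ with $f^n(U)\cap V\ne\emptyset$. A homeomorphism is \emph{expansive}, with constant $\kappa>0$, if $\sup_{i\in\Z}d(f^ix,f^iy)\le\kappa$ forces $x=y$.

A \emph{$\delta$-chain of length $\ell\geq1$} from $z_0$ to $z_\ell$ is a sequence $z_0,\dots,z_\ell$ with $d(fz_i,z_{i+1})<\delta$ for $0\le i<\ell$. It is a \emph{loop at $o$} if $z_0=z_\ell=o$. A bi-infinite sequence with the same inequalities is a \emph{$\delta$-pseudo-orbit}. The \emph{shadowing property} says that for each $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit $(z_i)$ admits a point $y$ with $d(f^iy,z_i)\le\eps$ for all $i\in\Z$.

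\subsection{Entropy}

We use the following standard facts; see \cite[Chapters 4, 5 and 8]{Wa}.
\begin{description}
\item[(E1)] Entropy is affine in the measure, is invariant under isomorphism, and satisfies $h_\mu(f^n)=nh_\mu(f)$. The Bernoulli measure $p^{\Z}$ is ergodic and has entropy $-\sum_e p_e\log p_e$.

\item[(E2)] An invariant measure of a product system has entropy at most the sum of the entropies of its marginals. (Apply $H(\xi\vee\xi')\le H(\xi)+H(\xi')$ to product partitions.) An invariant measure of a shift on $L$ symbols has entropy at most $\log L$.

\item[(E3)] If $f$ is expansive with constant $\kappa$, its entropy function is upper semi-continuous. Every finite Borel partition $\xi$ into sets of diameter at most $\kappa$ is a generator, so $h_\mu(f)\le H_\mu(\xi)<\infty$.

\item[(E4)] Let $f$ be a homeomorphism and let $\lambda$ be $f^N$-invariant. Then $\frac1N\sum_{j=0}^{N-1}f^j_*\lambda$ is $f$-invariant and, by (E1), has entropy $\frac1Nh_\lambda(f^N)$. It agrees with $\lambda$ on $f$-invariant sets, so it is ergodic if $\lambda$ is ergodic for $f^N$.
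\end{description}

\section{Entropy-dense property}\label{dense}

\begin{Prop}\label{input}
Every transitive topologically Anosov system satisfies {\rm(H1)--(H4)}.
\end{Prop}

\subsection{A lemma}

We first place all orbit segments of length $n$ in loops of one common length.

\begin{Lem}\label{loops}
Let $(X,f)$ be transitive, $o\in X$ and $\delta>0$. There is an integer $L$ such that for each $n\ge1$ some integer $N\in[n,n+L]$ has the following property. For every $x\in X$ there are a $\delta$-loop $z_0,\dots,z_N$ at $o$ and $s\in\{1,\dots,L\}$ with $s+n\le N$ and
\[
z_{s+j}=f^jx\qquad(0\le j<n).
\]
\end{Lem}

\begin{proof}
Cover $X$ by finitely many nonempty open sets of diameter less than $\delta$. For each pair $U,V$ of them choose $u\in U$ and $i\ge1$ with $f^iu\in V$. If $fx\in U$ and $y\in V$, then $x,u,fu,\dots,f^{i-1}u,y$ is a $\delta$-chain. Hence, for some $k$, any two points are joined by a $\delta$-chain of length at most $k$.

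The lengths of $\delta$-loops at $o$ are closed under addition. If $q$ is their greatest common divisor, they therefore include all multiples of $q$ from some $k'\geq1$ on. Put $L=2k+k'+q$, and let $N$ be the least multiple of $q$ with $N\ge n+2k+k'$.

Go from $o$ to $x$ in $s\le k$ steps, follow the orbit of $x$ to $f^nx$, and return to $o$ in at most $k$ steps. This loop has length $\ell\le n+2k$, and $q$ divides $\ell$. Append a loop of length $N-\ell\ge k'$.
\end{proof}

\subsection{Proof of Proposition \ref{input}}

Property (H1) is contained in (E3). Fix $\mu\in\M$ and $0<\eps\le\kappa/4$. Take $\delta$ from the shadowing property for $\eps$, and then $L$ from Lemma~\ref{loops}. Let $n\ge1$, and let $N$ be given by the same lemma.

Choose a maximal set $E\subset X$ whose distinct points satisfy $d_n>2\eps$. It is finite, and by maximality $X$ has a Borel partition $\{Q_e\}_{e\in E}$ with $d_n(x,e)\le2\eps$ for $x\in Q_e$. Put $p_e=\mu(Q_e)$. In the metric $d_n$, the map $f^n$ is expansive with constant $\kappa$, and each $Q_e$ has diameter at most $\kappa$. So (E1) and (E3) give
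\begin{equation}\label{gen}
nh_\mu(f)\le-\sum_{e\in E}p_e\log p_e .
\end{equation}

For each $e\in E$ fix a loop and an integer $s(e)$ as in Lemma~\ref{loops}, with $x=e$. Given $\omega\in E^{\Z}$, concatenate the loops of the points $\omega_k$, starting that of $\omega_k$ at time $kN$. The result is a $\delta$-pseudo-orbit. By expansiveness, exactly one point $\pi(\omega)$ shadows it within $\eps$. The map $\pi\colon E^{\Z}\to X$ has closed graph, so it is continuous. It satisfies $\pi\circ\sigma=f^N\circ\pi$, where $\sigma$ is the shift, and
\begin{equation}\label{trace}
d_n\big(f^{kN+s(\omega_k)}\pi(\omega),\,\omega_k\big)\le\eps\qquad(k\in\Z).
\end{equation}

Let $m$ be any $\sigma$-invariant probability measure with $m\{\omega_0=e\}=p_e$ for all $e$, and put $\widehat m=\frac1N\sum_{j=0}^{N-1}f^j_*\pi_*m\in\M$. We claim that
\begin{equation}\label{close}
\rho(\widehat m,\mu)\le3\eps+L/n .
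\end{equation}
Indeed, let $g\colon X\to[0,1]$ be $1$-Lipschitz, and let $\omega_0=e$ and $x\in Q_e$. By \eqref{trace}, the numbers $g(f^{s(e)+j}\pi(\omega))$ and $g(f^jx)$ differ by at most $3\eps$ for $0\le j<n$. Each of the sums $S_Ng(\pi(\omega))$ and $S_Ng(x)$ has at most $L$ other terms, so the two sums differ by at most $3\eps n+L$. Since $m\{\omega_0=e\}=\mu(Q_e)$, integrating and summing over $e$ gives
\[
N\Big|\int g\,d\widehat m-\int g\,d\mu\Big|
=\Big|\int S_Ng\circ\pi\,dm-\int S_Ng\,d\mu\Big|\le3\eps n+L .
\]
This proves \eqref{close}. Its right-hand side is as small as we wish if we take $\eps$ small and then $n$ large.

\smallskip
\emph{Proof of {\rm(H2)}.} Take $m=p^{\Z}$. Then $\widehat m$ is ergodic by (E4). By \eqref{trace} and the separation of $E$, the continuous map
\[
\omega\mapsto\big(\pi(\omega),(s(\omega_k))_{k\in\Z}\big)\in X\times\{1,\dots,L\}^{\Z}
\]
is injective. It intertwines $\sigma$ with $f^N\times\sigma$. Hence \eqref{gen}, (E1), (E2) and (E4) give
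\[
nh_\mu(f)\le h_m(\sigma)\le h_{\pi_*m}(f^N)+\log L=Nh_{\widehat m}(f)+\log L .
\]
As $L$ does not depend on $n$ and $n\le N\le n+L$, we have $\liminf_{n\to\infty}h_{\widehat m}(f)\ge h_\mu(f)$. Together with \eqref{close}, this is (H2).

\smallskip
\emph{Proof of {\rm(H3)}.} Take $m=\sum_ep_e\delta_{\bar e}$, where $\bar e$ is the constant sequence with value $e$. Then $\widehat m$ is carried by finitely many periodic orbits, so it has zero entropy. Apply \eqref{close}.

\smallskip
\emph{Proof of {\rm(H4)}.} The periodic point $f^{s(e)}\pi(\bar e)$ is within $3\eps$ of every point of $Q_e$. Hence periodic points are dense. If $\lambda_1,\lambda_2,\dots$ are the periodic measures of a dense sequence of them, then $\sum_i2^{-i}\lambda_i$ has support $X$. \qed

\section{An abstract version of Theorem \ref{A}(III)}\label{abstract}

Throughout this section we keep the hypotheses and notation of Theorem~\ref{B}.

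\subsection{Two lemmas}

\begin{Lem}\label{face}
Let $\Delta$ be the convex hull of distinct ergodic measures $\nu_1,\dots,\nu_r$. If $\alpha,\beta\in\M$ and $\frac12(\alpha+\beta)\in\Delta$, then $\alpha,\beta\in\Delta$.
\end{Lem}

\begin{proof}
Let $G_i$ be the set of $x$ such that $\frac1nS_ng(x)\to\int g\,d\nu_i$ for all $g\in C(X)$. These Borel sets are disjoint, and $\nu_i(G_i)=1$ by Birkhoff's theorem. Their union has full measure for $\frac12(\alpha+\beta)$, hence for $\alpha$. By invariance and dominated convergence,
\[
\int g\,d\alpha=\lim_{n\to\infty}\int\tfrac1nS_ng\,d\alpha=\sum_i\alpha(G_i)\int g\,d\nu_i .
\]
Thus $\alpha\in\Delta$, and likewise $\beta\in\Delta$.
\end{proof}

For an open ball $B$ of $\M$ centered at a point $\mu\in K$, define the open sets
\[
B_-=B\cap\{\Pp<a\},\qquad B_+=B\cap\{\Pp>a\}.
\]

\begin{Lem}\label{sides}
{\rm(a)} Each of $B_-$ and $B_+$ contains a measure of entropy greater than $c$.

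{\rm(b)} If $\nu_\pm\in B_\pm$, the segment $[\nu_-,\nu_+]$ lies in $B$ and contains a measure $\nu$ with $\Pp(\nu)=a$. The entropy of $\nu$ lies between those of $\nu_-$ and $\nu_+$.
\end{Lem}

\begin{proof}
(a) Since $c<H_\varphi(a)$, some $\lambda\in\Pp^{-1}(a)$ has entropy greater than $c$. For small $t>0$ the measure $\mu'=(1-t)\mu+t\lambda$ lies in $B\cap\Pp^{-1}(a)$ and has entropy greater than $c$. Since $a$ is an interior value, there are $\lambda_\pm\in\M$ with $\Pp(\lambda_-)<a<\Pp(\lambda_+)$. The measures $(1-t')\mu'+t'\lambda_\pm$ work for small $t'>0$.

(b) The ball $B$ is convex, and $\Pp$ and the entropy are affine.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

The set $K$ is nonempty because $c<H_\varphi(a)$, and compact by (H1). Below, $B$ is an open ball centered at an arbitrary $\mu\in K$.

\smallskip
(1) The non-ergodic measures are the non-extreme points of $\M$. They form the union over $k\ge1$ of the compact sets
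\[
F_k=\big\{\tfrac12(\alpha+\beta):\ \alpha,\beta\in\M,\ \rho(\alpha,\beta)\ge1/k\big\}.
\]
By Baire's theorem it suffices to show that $K\setminus F_k$ is dense in $K$ for each $k$. Let $B$ have radius less than $1/(2k)$. By Lemma~\ref{sides}(a) and (H2), there are ergodic $\nu_\pm\in B_\pm$ of entropy greater than $c$. Lemma~\ref{sides}(b) gives $\nu\in[\nu_-,\nu_+]$ with $\nu\in K\cap B$. If $\nu=\frac12(\alpha+\beta)$ with $\alpha,\beta\in\M$, then $\alpha,\beta\in[\nu_-,\nu_+]\subset B$ by Lemma~\ref{face}. So $\rho(\alpha,\beta)<1/k$, and therefore $\nu\notin F_k$.

\smallskip
(2) Every measure in $K$ has entropy at least $c^+$. The set in question is thus $\bigcap_k\{\nu\in K:h_\nu(f)<c^++1/k\}$, a $G_\delta$ set by (H1). By (H3), the nonempty open sets $B_\pm$ contain measures of zero entropy. Lemma~\ref{sides}(b) gives $\nu\in B\cap\Pp^{-1}(a)$ of zero entropy. The segment $[\nu,\mu]$ lies in $B\cap\Pp^{-1}(a)$, and along it the entropy runs affinely from $0$ to $h_\mu(f)\ge c^+$. So it contains a measure of entropy $c^+$.

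\smallskip
(3) The set in question is the intersection of the open sets $\{\nu\in K:\nu(U)>0\}$, where $U$ runs over a countable base of nonempty open subsets of $X$. Let $\lambda\in\M$ have full support, and take $\mu_\pm\in B_\pm$ of entropy greater than $c$. For small $t>0$ the measures $\nu_\pm=(1-t)\mu_\pm+t\lambda$ still lie in $B_\pm$ and have entropy greater than $c$. They have full support, and hence so does the measure $\nu\in K\cap B$ given by Lemma~\ref{sides}(b). \qed

\begin{Rem}
The same proof works when $\Pp$ is replaced by any continuous affine map $\mathcal P\colon\M\to\R^r$, for instance the vector of integrals of $r$ functions. Replace $B_\pm$ by the $2^r$ open sets
\[
B_\tau=\{\nu\in B:\ \tau_i(\mathcal P_i(\nu)-a_i)>0\text{ for all }i\},\qquad\tau\in\{-1,1\}^r,
\]
and replace $[\nu_-,\nu_+]$ by the convex hull of measures $\nu_\tau\in B_\tau$. Only Lemma~\ref{sides}(b) needs a comment. If this hull missed $\mathcal P^{-1}(a)$, some $v\in\R^r$ would satisfy $\langle v,\mathcal P(\nu_\tau)-a\rangle>0$ for all $\tau$. This fails when $\tau_iv_i\le0$ for every $i$.
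\end{Rem}

\section{Proofs of Theorem \ref{A} and Corollary \ref{C}}\label{proofs}

\subsection{Proof of Theorem \ref{A}}

By Proposition~\ref{input}, all of Theorem~\ref{B} applies. By Baire's theorem, the intersection of its three sets is a dense $G_\delta$ subset of $K$.

\smallskip
(III) Take $c=h$.

\smallskip
(I) and (II). Take $c=h-\eta/2$. Then $c<h_\mu(f)\le H_\varphi(a)$ and $\mu\in K$. So within distance $\zeta$ of $\mu$ there is an ergodic $\nu\in K$ with $h_\nu(f)=c^+\in[h-\eta/2,h]$. This is (II), and (I) is the case $h=h_\mu(f)$.

\smallskip
(IV) If $(a,h)\in\Int\T(\M)$, then $a\in J$ and $0\le h<H_\varphi(a)$. Since a residual subset of a nonempty compact space is nonempty, (III) gives $(a,h)\in\T(\Me)$. Thus the open set $\Int\T(\M)$ lies in $\Int\T(\Me)$. The reverse inclusion is clear.

\smallskip
(V) Let $\mu\in\M$ with $a=\Pp(\mu)\in J$. If $h_\mu(f)<H_\varphi(a)$, then $\T(\mu)\in\T(\Me)$ by (III). Suppose that $h_\mu(f)=H_\varphi(a)$. The function $H_\varphi$ is bounded by (H1) and concave by (E1), so it has a supporting line at the interior point $a$. That is, for some $b\in\R$ and all $\nu\in\M$,
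\[
h_\nu(f)+b\Pp(\nu)\le H_\varphi(a)+ba=h_\mu(f)+b\Pp(\mu).
\]
Hence $\mu$ is an equilibrium measure for $b\varphi$. If $\mu=\frac12(\alpha+\beta)$ with $\alpha,\beta\in\M$, then so are $\alpha$ and $\beta$ by affinity, and uniqueness gives $\alpha=\beta$. So $\mu$ itself is ergodic. \qed

\subsection{Proof of Corollary \ref{C}}

Asymptotic entropy expansiveness implies (H1) \cite{Mi}. The approximate product property implies (H2) \cite[Theorem 2.1]{PS}. Under both hypotheses, Sun \cite{Su} proved that for every $0\le h<h_{\rm top}(f)$ the ergodic measures of entropy $h$ are residual among the invariant measures of entropy at least $h$. The case $h=0$ gives (H3), which is trivial if $h_{\rm top}(f)=0$. The proof of Theorem~\ref{A} used only (H1)--(H3), except that (H4) was used for the condition $S_\mu=X$. \qed

\section{Question}

In the proof of Theorem~\ref{B}(1), upper semi-continuity serves only to make $K$ a Baire space. We do not know whether the following consequence survives without it.

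\begin{Que}
Let $(X,f)$ have finite entropy and satisfy (H2), and let $a\in\Int\Pp(\M)$. Is $H_\varphi(a)$ the supremum of the entropies of the ergodic measures in $\Pp^{-1}(a)$?
\end{Que}

\begin{thebibliography}{99}

\bibitem{BS} L. Barreira and B. Saussol, \emph{Variational principles and mixed multifractal spectra}, Trans. Amer. Math. Soc. 353 (2001), 3919--3944.

\bibitem{DHT} Y. Dong, X. Hou and X. Tian, \emph{Abundance of Smale's horseshoes and ergodic measures via multifractal analysis and various quantitative spectrums}, arXiv:2207.02403.

\bibitem{EKW} A. Eizenberg, Y. Kifer and B. Weiss, \emph{Large deviations for $\Z^d$-actions}, Comm. Math. Phys. 164 (1994), 433--454.

\bibitem{HW} Y. M. He and C. Wolf, \emph{Entropy spectrum of rotation classes}, arXiv:2011.03899.

\bibitem{HLTYZ} X. Hou, W. Lin, X. Tian, Y. Yuan and X. Zhao, \emph{Conditional entropy realization and approximation by uniquely ergodic measures}, arXiv:2606.28771.

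\bibitem{HT1} X. Hou and X. Tian, \emph{Conditional intermediate entropy and Birkhoff average properties of hyperbolic flows}, arXiv:2209.02959.

\bibitem{HT2} X. Hou and X. Tian, \emph{Analytic paths of ergodic measures with prescribed invariants}, arXiv:2606.22861.

\bibitem{Is} R. B. Israel, \emph{Convexity in the Theory of Lattice Gases}, Princeton University Press, 1979.

\bibitem{Je} O. Jenkinson, \emph{Rotation, entropy, and equilibrium states}, Trans. Amer. Math. Soc. 353 (2001), 3713--3739.

\bibitem{LO} J. Li and P. Oprocha, \emph{Properties of invariant measures in dynamical systems with the shadowing property}, Ergodic Theory Dynam. Systems 38 (2018), 2257--2294.

\bibitem{Mi} M. Misiurewicz, \emph{Topological conditional entropy}, Studia Math. 55 (1976), 175--200.

\bibitem{MS} S. Motonaga and M. Shinoda, \emph{Constrained ergodic optimization for generic continuous functions}, arXiv:2211.11932.

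\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity 18 (2005), 237--261.

\bibitem{Ph} R. R. Phelps, \emph{Lectures on Choquet's Theorem}, 2nd ed., Lecture Notes in Math. 1757, Springer, 2001.

\bibitem{Si} K. Sigmund, \emph{Generic properties of invariant measures for Axiom A diffeomorphisms}, Invent. Math. 11 (1970), 99--109.

\bibitem{Su} P. Sun, \emph{Ergodic measures of intermediate entropies for dynamical systems with the approximate product property}, arXiv:1906.09862.

\bibitem{Wa} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Math. 79, Springer, 1982.

\end{thebibliography}

\end{document}
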